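# Mirror symmetry for intersections of two quadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth intersection of two quadrics of dimension $n\ge3$. We resolve the Calabi–Yau compactification of Givental's Landau–Ginzburg model so that the critical locus consists of $n-1$ points and a curve. We prove that Barannikov's Frobenius manifold of this model, for the standard volume form and an explicit opposite space, is isomorphic to the big quantum cohomology of $X$, primitive and odd classes included. The proof also gives the value of the special correlator conjectured by Hu.

## 1. Introduction

Mirror symmetry of Frobenius manifolds asks for a Landau–Ginzburg model that recovers the whole big quantum cohomology of a Fano manifold. Barannikov [Bar00] proved it for projective spaces. Hu [Hu22] proved it for quadric hypersurfaces, using a Przyjalkowski–Shramov resolution [PS15] of Givental's model. That proof needs isolated critical points. Hu observes that this fails for even-dimensional intersections of two quadrics, and leaves their mirror symmetry as a problem. We solve this problem, and treat odd dimensions as well.

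Let $X\subset\mathbb P^{n+2}$ be a smooth intersection of two quadrics, $n\geq3$. We set the Novikov variable equal to $1$ and put
$$\rho=n-1,\qquad k=\lfloor\rho/2\rfloor,\qquad N=n+3.$$
The primitive cohomology has dimension $N$ for even $n$, and $n+1$ for odd $n$. With $\varphi_j=(1+x_j)^2/x_j$, Givental's model on $(\mathbb C^\times)^n$ is
$$W=y_1+\dots+y_\rho,\qquad y_\rho:=\frac{\varphi_1\varphi_2}{y_1\cdots y_{\rho-1}},\qquad \Omega=\frac{dx_1dx_2\,dy_1\cdots dy_{\rho-1}}{x_1x_2\,y_1\cdots y_{\rho-1}}.$$
Construction 2.1 extends it to a smooth variety $\overline Z$ on which $W$ is projective and $\Omega$ is a volume form. Its Frobenius (super)manifold $\mathrm{FM}_B(\overline Z,W)$ is specified in §6.1. Write $\mathrm{FM}_A(X)$ for the big quantum cohomology on all of $H^*(X)$.

**Theorem 1.1** (= Theorem 6.7). *For every $n\ge3$, the formal Frobenius supermanifolds $\mathrm{FM}_A(X)$ and $\mathrm{FM}_B(\overline Z,W)$ are isomorphic.*

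The A-model was reconstructed in [Hu15] for odd $n$. For even $n$ it was reconstructed in [Hu21] up to one *special correlator*, whose value was computed there for $n=4$ and conjectured in general. Gubarevich [Gub25] announces separate work on that conjecture. We prove it in Corollary 6.8.

Both sides of the theorem split into $\rho$ blocks of rank one and a *central block*. A Picard–Fuchs equation identifies the two sides at the origin, so the main task is to compare the central blocks away from the origin. For odd $n$, the loops of the critical curve force the potential of the block to be cubic. For even $n$, we show that the block is determined by the eigenvalues of the Euler field along one formal arc. Iritani's blow-up theorem [Iri23] supplies this arc on the A-side, and an explicit deformation $W+sf$ supplies it on the B-side.

The expected shape of the central block comes from the curve, or orbifold line, in the derived category of $X$ [Kuz08]. Shiraishi [Shi14] proved a reconstruction theorem for orbifold lines from different initial data. The critical curve for $n=3$ appears in [KKOY09]. As in [Hu22], we make a choice of resolution; other Calabi–Yau compactifications are not treated.

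Sections 2 and 3 describe the model and its critical locus. Section 4 recalls the B-model construction. Section 5 compares the two sides at the origin, and Section 6 proves the theorem.

## 2. Desingularization of the mirror model

Write $x_j=\alpha_{k+j}/\beta_{k+j}$ and $a_j=\alpha_{k+j}+\beta_{k+j}$ for $j=1,2$, and put $\xi=\alpha_{k+1}\beta_{k+1}\alpha_{k+2}\beta_{k+2}$. The singular compactification is the anticanonical hypersurface
$$\xi\,y_1\cdots y_\rho=y_0^\rho a_1^2a_2^2\tag{2.1}$$
in $\mathbb P^1\times\mathbb P^1\times\{y_1+\dots+y_\rho=\lambda y_0\}$, where the last factor lies in $\mathbb P^\rho\times\mathbb A^1_\lambda$. Here $W=\lambda$, and $\Omega$ is the Poincaré residue.

The equation has the form $\prod u_j=\prod b_i^{d_i}$, with factors defining a simple normal crossing divisor. Following [PS15, §4], we blow up strata
$$\{b_i=0,\ u_j=0\text{ for }j\in J\},\qquad 1\le|J|\le d_i.$$
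Such a blow-up is crepant for the hypersurface. It preserves the form of the equation, adding a factor $b$ of exponent $d_i-|J|$.

One can always reach a smooth hypersurface in this way. Indeed, blowing up $\{b_i=u_j=0\}$ for each $j$ in turn separates $\{b_i=0\}$ from the hypersurface and creates only smaller exponents. A binomial hypersurface is smooth where its variables do not vanish.

Call a local vector field *liftable* if it is tangent to the hypersurface and to the divisors $u_j=0$, $b_i=0$. It then lifts through all further blow-ups.

**Construction 2.1.** For $i=1,\dots,k$, blow up $\{a_1=y_{2i-1}=y_{2i}=0\}$ and then $\{a_2=y_{2i-1}=y_{2i}=0\}$, always taking proper transforms of the divisors. Continue with any blow-ups of the above kind until the hypersurface is smooth. Call the result $\overline Z$.

Let $Y$ be the part $y_0=1$ of the hypersurface after the first $2k$ steps. The proper transforms of $y_{2i-1}$ and $y_{2i}$ have no common zero on $Y$. We may therefore write
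$$(y_{2i-1},y_{2i})=z_i(\alpha_i,\beta_i),\qquad[\alpha_i:\beta_i]\in\mathbb P^1\qquad(i\le k).$$
Put $r_i=\alpha_i+\beta_i$ for $i\le k+2$, and $\delta=\prod_{i=1}^{k+2}\alpha_i\beta_i$. Near $Y$, the ambient space is the small resolution of $a_1a_2=z_1\cdots z_{k+1}$ with charts
$$U_j:\quad z_j=z'z'',\quad a_1=z_1\cdots z_{j-1}z',\quad a_2=z''z_{j+1}\cdots z_{k+1}\qquad(1\le j\le k+1).$$
Here $z_{k+1}$ takes values in $\mathcal O(1,\dots,1)$ over $(\mathbb P^1)^{k+2}$. The equation of $Y$ and the potential are
$$\begin{aligned}z_{k+1}^2&=\delta,&W&=\textstyle\sum_{i\le k}z_ir_i&&(n\text{ odd}),\\ z_{k+1}^2&=\delta y_\rho,&W&=\textstyle\sum_{i\le k}z_ir_i+y_\rho&&(n\text{ even}).\end{aligned}$$

Let $S_j=\{z'=z''=0\}\subset U_j$. Let $Y^\circ\subset Y$ be the open set where at most one factor of $\delta$ vanishes. For odd $n$ it is smooth, and we put $Z=Y^\circ$. For even $n$, remove $S_{k+1}\cap\{\delta=0\}$ from $Y^\circ$. What remains has only transversal $A_1$ singularities. Let $Z$ be the chart
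$$z_{k+1}=\delta z_0,\qquad y_\rho=\delta z_0^2$$
of its crepant resolution. In both cases $Z$ is open in $\overline Z$ and contains Givental's torus.

**Proposition 2.2.** *All critical points of $W$ on $\overline Z$ lie in $Z$. Those with $a_1a_2=0$ satisfy $y_1=\dots=y_\rho=0$.*

*Proof.* Points where neither side of (2.1) vanishes lie in the torus. Suppose both sides vanish, but $y_j\neq0$ for some $j\ge1$. Then $\lambda$ and the vanishing factors are part of a coordinate system. For a vanishing factor $u$, adding a suitable multiple of $u\partial_u$ makes $\partial_\lambda$ liftable. So no critical point lies above such a point.

Now consider a point of $Y$ with $y_1=\dots=y_\rho=0$. There $z_1=\dots=z_k=0$ and $a_1a_2=0$. The $z_i$ are part of an ambient coordinate system, except that on $S_j$ one replaces $z_j$ by $z',z''$. For each coordinate $z_i$ with $i\le k$, make $\partial_{z_i}$ liftable by adding a multiple of $z_{k+1}\partial_{z_{k+1}}$ (of $z'\partial_{z'}$ on $S_{k+1}$). The resulting field sends $W$ to $r_i$.

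Since $a_1=a_2=0$ on each $S_j$, at a critical point at most one of $r_1,\dots,r_{k+2}$ is nonzero, and on $S_{k+1}$ all vanish. Also $r_i=0$ implies $\alpha_i\beta_i\ne0$. Hence the point lies over $Y^\circ\setminus(S_{k+1}\cap\{\delta=0\})$. Finally, for even $n$, along $z_0=\infty$ the function $y_\rho$ is a coordinate and $\partial W/\partial y_\rho=1$. ∎

## 3. The critical locus and the Milnor ring

**Proposition 3.1.** *The critical locus consists of $\rho$ nondegenerate points and a connected curve $C\subset W^{-1}(0)$. The points have values $\rho u$ and Hessians $4\rho u$, where $u^\rho=16$. The components of $C$ are smooth rational curves. Along $C$, the potential has the local forms*

- (a) $w_2^2+\dots+w_n^2$,
- (b) $w_1w_2w_3+w_4^2+\dots+w_n^2$,
- (c) $w_1w_2^2+w_3^2+\dots+w_n^2$,
- (d) $w_1^2w_2^2+w_3^2+\dots+w_n^2$.

*For odd $n$, only* (a) *and* (b) *occur, and $C$ has arithmetic genus $k+1$. For even $n$, $C$ is a tree with exactly $N$ points of types* (c) *and* (d).

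*Proof.* Where $a_1a_2\neq0$, the critical equations give $x_1=x_2=1$ and $y_j=u$ with $u^\rho=16$. The Hessian in logarithmic coordinates is $(u/2)^2\rho u^{\rho-1}=4\rho u$.

Over $y_1=\dots=y_\rho=0$, use the coordinates above. Bracketed terms are present only for even $n$:
$$W=\begin{cases}z'z''r_j+\sum_{i\le k,\,i\ne j}z_ir_i+[\delta z_0^2]&\text{near }S_j,\ j\le k,\\ (z'z'')^2/\delta+\sum_{i\le k}z_ir_i&\text{near }S_{k+1},\ n\text{ even},\\ \sum_{i\le k}z_ir_i+[\delta z_0^2]&\text{elsewhere}.\end{cases}$$
For odd $n$, $S_{k+1}$ carries no critical point, since $\delta=0$ there. Splitting off the quadratic terms $z_ir_i$ and absorbing units gives (a)–(d), and the following description of $C$.

Let $o\in(\mathbb P^1)^{k+2}$ be the point where all $r_i$ vanish, and let $\ell_i$ be the $i$-th coordinate line through $o$.

For even $n$, the part of $C$ over $o$ is a chain of $k$ curves, joining one point in each of $S_1,\dots,S_{k+1}$. A copy of $\ell_j$ is attached at the $j$-th point for $j\le k$. Copies of $\ell_{k+1}$ and $\ell_{k+2}$ are attached at the first and last points. The first $k$ points have type (b) and the last has type (d). Each $\ell_i$ has two points of type (c), where $\delta=0$. The count is $1+2(k+2)=N$.

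For odd $n$, there are two chains over $o$, one for each value of $\sqrt\delta$. Each has $k-1$ curves and $k$ marked points. They are joined, with the same attaching rule, by the double covers of the $\ell_i$ branched at $\alpha_i\beta_i=0$. There are $3k$ components and $2k$ points of type (b), so the genus is $k+1$. ∎

For non-isolated critical points, the Milnor ring is replaced by
$$R=\mathbb H^*\big(\overline Z,(\wedge^{-\bullet}T,\iota_{dW})\big).$$
The critical locus is compact, so one may compute $R$ with compact supports. Projection to $\wedge^nT$, identified with the canonical bundle $K$ by $\Omega^2$, followed by integration gives a trace $\operatorname{Tr}:R^0\to\mathbb C$. The trace pairing is perfect by Serre duality. We normalize it so that a nondegenerate point contributes $1/\mathrm{Hess}$ [LLS13]. Let $R_C$ be the factor supported on $C$, and let $p\in R_C$ be the class of $W$.

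**Lemma 3.2.** $\operatorname{Tr}(p)=-\rho/4$.

*Proof.* The isolated points contribute $\rho/4$ to $\operatorname{Tr}(W)$. We show that $\operatorname{Tr}(W)=0$ by the argument of the global residue theorem [GH78, Ch. 5].

Choose a smooth compactification on which $W$ extends to a map to $\mathbb P^1$, with pole divisor $P$ whose support $P_0$ has normal crossings. Since $W$ is proper on $\overline Z$, the boundary is $P_0$. The section $dW$ of $\mathcal F=\Omega^1(\log P_0)(P)$ has no zero on $P_0$. Its Koszul complex, tensored with $K\otimes\det\mathcal F=K^2(P_0+nP)$, therefore computes $R$.

The trace is induced by the projection of this complex to its term $K$ in degree $-n$. So it kills global sections of the term in degree $0$. Being a product of forms $d\log$, the form $\Omega$ has at most simple poles. Thus $W\Omega^2$ has poles bounded by $P+2P_0$, and is such a section. ∎

**Proposition 3.3.** *The maximal ideal $\mathfrak m$ of $R_C$ satisfies $\mathfrak m^2\subset\mathbb Cp$ and $p\,\mathfrak m=0$.*

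1. *For even $n$, $R_C=R_C^0$ has dimension $N+2$. The space $\mathfrak m/\mathbb Cp$ is the sum of the nilradicals of the critical scheme at the $N$ points of types* (c), (d).
2. *For odd $n$, $R_C^0=\langle1,p\rangle$, $R_C^{-1}=H^0(\omega_C)$ and $R_C^1=H^1(\mathcal O_C)\cong H^1(C,\mathbb C)$. The other degrees vanish.*

*Proof.* Let $\mathcal C$ be the critical scheme along $C$. By depth sensitivity and self-duality, the Koszul complex has just two cohomology sheaves there: $\mathcal O_{\mathcal C}$ in degree $0$, and $\mathcal Ext^{n-1}(\mathcal O_{\mathcal C},K)$ in degree $-1$.

The nilradical of $\mathcal O_{\mathcal C}$ has square zero. It has length one at points of types (c), (d), where it is generated by $w_2$, respectively $w_1w_2$, and it vanishes elsewhere. In particular the sheaf in degree $-1$ is $\omega_C$. We obtain $R_C^{-1}=H^0(\omega_C)$, $R_C^1=H^1(\mathcal O_C)$, and
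$$0\to H^1(\omega_C)\to R_C^0\to H^0(\mathcal O_{\mathcal C})\to0.$$
The function $W$ vanishes on $\mathcal C$, and $p\ne0$ by Lemma 3.2. So $p$ spans the one-dimensional ideal $H^1(\omega_C)$ of the local ring $R_C^0$.

This proves the assertions on products in degree $0$. For odd $n$, the equality $pR_C^{\pm1}=0$ follows by duality. Finally, $H^1(C,\mathbb C)\cong H^1(\mathcal O_C)$ because the components are rational and meet like coordinate axes. ∎

## 4. Preparations for the B-model

### 4.1. Semi-infinite variations

We use the sign rule for super vector spaces throughout. A *variation* over a formal supermanifold $M$ is a finite free $\mathcal O_M[[\hbar]]$-module $\mathcal E$ with a flat connection and a flat perfect supersymmetric pairing, sesquilinear for $\hbar\mapsto-\hbar$. Writing $D=\nabla_{\hbar\partial_\hbar}$, we require $\hbar D$ and $\hbar\nabla_v$, for $v\in T_M$, to preserve $\mathcal E$.

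The variation is *miniversal* if $v\mapsto\hbar\nabla_v\omega$ identifies $T_M$ with $\mathcal E/\hbar\mathcal E$ for some even $\omega$, called *cyclic*. Then $T_M$ has a product $\circ$ and an Euler field $E$, such that $\hbar\nabla_v$ and $-\hbar D$ reduce to $v\circ$ and $E\circ$.

Call a subspace $\Lambda$ of the fiber $\mathcal E_0$ *good* if
$$\mathcal E_0=\Lambda[[\hbar]],\qquad(\Lambda,\Lambda)\subset\mathbb C,\qquad D\Lambda\subset\Lambda+\hbar^{-1}\Lambda.$$
It defines an opposite space $\mathcal H_-=\hbar^{-1}\Lambda[\hbar^{-1}]$. Let $\mu$ be the $\hbar^0$ part of $D|_\Lambda$.

Barannikov's construction ([Bar01], [Gro11, Ch. 2]) extends $\Lambda$ to the frame $\mathcal E\cap\hbar\mathcal H_-$, using parallel transport. A cyclic eigenvector of $\mu$ then makes $M$ a Frobenius manifold, whose flat vector fields are given by this frame. The variation is recovered as
$$\nabla_v=\partial_v+\hbar^{-1}v\circ,\qquad D=\hbar\partial_\hbar-\hbar^{-1}E\circ+\mu.$$
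Let $\mathcal E^A$ be the variation of $\mathrm{FM}_A(X)$.

The following is the spectral decomposition theorem of [HYZZ24]. We recall the argument, which also covers odd variables and the pairing.

**Lemma 4.1.** *A miniversal variation is a product of miniversal variations, indexed by the eigenvalues of $E\circ$ at the origin.*

*Proof.* The formal splitting lemma for $D$ gives $\mathcal E=\bigoplus_c\mathcal E^c$. There are no nonzero $D$-horizontal maps between different summands. So the decomposition is orthogonal and stable under $\nabla$. It induces $T_M=\bigoplus T^c$.

The distribution $\bigoplus_{c'\ne c}T^{c'}$ consists of the $v$ for which $\nabla_v$ has no pole on $\mathcal E^c$. Hence it is involutive, $M=\prod M^c$, and $\mathcal E^c$ descends to $M^c$. ∎

We call the factor with $c=0$ the *central block*. A block of rank one has a generator $g$ with $(g,g)=1$ and $\nabla g=d(u/\hbar)g$, where $u-c$ is a coordinate. Hence isomorphisms of such blocks at the origin extend.

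### 4.2. The variation of the mirror model

We use the polyvector field construction of [BK98] and [Bar01], applied to Landau–Ginzburg models as in [KKP08, §4.3.6], [LLS13] and [LW22].

Put $\mathsf{PV}^{i,j}=\mathcal A^{0,j}(\overline Z,\wedge^iT)$ in degree $j-i$. Let $\partial$ be the divergence for $\Omega$, and set
$$d_\hbar=\bar\partial+\{W,\cdot\}+\hbar\partial,\qquad D=\hbar\partial_\hbar-\frac W\hbar+\frac{i+j-n}2.$$
The operator $D-\frac12\deg$ commutes with $d_\hbar$. Contraction with $\Omega$ identifies
$$\mathcal E_0^B=H(\mathsf{PV}[[\hbar]],d_\hbar)$$
with the hypercohomology of $(\Omega^\bullet[[\hbar]],\hbar d+dW)$, shifted by $n$. We write $[\Omega]$ for the class of $1$.

Since $W$ is projective, the Barannikov–Kontsevich degeneration theorem [Sab99] says that $\mathcal E_0^B$ is free, with $\mathcal E_0^B/\hbar=R$. Consequently $d_\hbar e^{\Gamma/\hbar}=0$ has a universal solution $\Gamma$, of total degree zero, over the formal neighbourhood $M$ of $0\in R$.

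The classes $[\phi e^{\Gamma/\hbar}]$, with $\phi$ regular in $\hbar$, form a miniversal variation
$$\mathcal E^B\subset\mathcal E_0^B[\hbar^{-1}]\,\widehat\otimes\,\mathcal O_M.$$
The connection along $M$ is induced by the trivial one. The pairing is $\operatorname{Tr}(\phi(-\hbar)\psi(\hbar))$ on compactly supported representatives. At the origin, the tangent algebra is $R$ and $E=[W]$.

Restriction to a neighbourhood of the critical locus is a quasi-isomorphism. Thus the central block is given by the same construction on a small neighbourhood $U$ of $C$, which we choose to retract onto $C$.

If $f$ is holomorphic on $U$, then $d_\hbar e^{sf/\hbar}=0$. By universality this gives an arc $\operatorname{Spf}\mathbb C[[s]]\to M^0$. Along it, $E\circ$ is multiplication by $W+sf$ on the Koszul hypercohomology of $d(W+sf)$.

## 5. Picard–Fuchs equations

Put $\vartheta=-\frac1\rho(D+\frac n2)$, so that $\vartheta\hbar^{-\rho}=\hbar^{-\rho}(\vartheta+1)$.

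### 5.1. The narrow part

**Proposition 5.1.** *The class $\omega=[\Omega]$ satisfies*
$$\vartheta^{n+1}\omega=4\hbar^{-\rho}(2\vartheta+1)^2\omega.\tag{5.1}$$

*Proof.* It suffices to work in the algebraic twisted de Rham cohomology of $Z$ over $\mathbb C[\hbar^{\pm1}]$. Let $\Delta=\{\xi=0\}_{\rm red}$. We first compute on $Z\setminus\Delta$, in the manner of [GS15] and [Hu22].

Write $\langle g\rangle=[g\Omega]$. For $g$ independent of $\hbar$ we have $\vartheta\langle g\rangle=\langle Wg\rangle/(\rho\hbar)$. For a regular vector field $\zeta$ we have $\langle\zeta W+\hbar\operatorname{div}\zeta\rangle=0$.

Let $g=g_0(x)y_1\cdots y_l$ with $l<\rho$. The liftable fields $g(y_i\partial_{y_i}-y_{l+1}\partial_{y_{l+1}})$ give
$$\langle gy_i\rangle=\begin{cases}\langle gy_{l+1}\rangle-\hbar\langle g\rangle,&i\le l,\\ \langle gy_{l+1}\rangle,&i>l.\end{cases}$$
Hence $\vartheta(\hbar^{-l}\langle g\rangle)=\hbar^{-l-1}\langle gy_{l+1}\rangle$, and so $\vartheta^\rho\langle1\rangle=\hbar^{-\rho}\langle\varphi_1\varphi_2\rangle$.

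For $g=g(x_2)$, the liftable field $g\big((x_1^2-1)\partial_{x_1}+(\varphi_1-4)y_\rho\partial_{y_\rho}\big)$ has divergence $g(\varphi_1-2)$. It gives
$$(\vartheta+1)\langle g\varphi_1\rangle=(4\vartheta+2)\langle g\rangle.$$
Applying this to $x_1$ and then to $x_2$ proves (5.1) on $Z\setminus\Delta$.

By the Gysin sequence, the difference of the two sides on $Z$ comes from $H^{n-2}(\Delta,W)$. The smooth divisor $\Delta$ has four components. Each is $(\mathbb A^1\times\mathbb G_m)^k$, times the $z_0$-line if $n$ is even, with potential $\sum z_ir_i$. Its twisted cohomology lies in degree $2k$ and is spanned by $\bigwedge_i dz_i\wedge dr_i$.

For odd $n$ we have $n-2\ne2k$, so the difference vanishes. For even $n$, the involution $y_1\leftrightarrow y_2$ of $Z$ negates $\Omega$. It fixes each of these generators, since it negates both $z_1$ and $r_1$ to first order along the critical locus of $W|_\Delta$. The difference is both invariant and anti-invariant, hence zero. ∎

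For $\omega=[\Omega]$ or $\omega=1\in\mathcal E_0^A$, put $\omega_j=\hbar^j\vartheta^j\omega$ and
$$\Lambda(\omega)=\langle\omega_0,\dots,\omega_{n-1},\ \omega_n-4\hbar\omega_0\rangle_{\mathbb C}.$$

Let $h$ be the hyperplane class and $V_A$ the primitive cohomology. By Givental's theorem [Giv98], the small $J$-function of $X$ is
$$\sum_{d\ge0}q^{d+h/\hbar}\frac{\prod_{i=1}^{2d}(2h+i\hbar)^2}{\prod_{i=1}^d(h+i\hbar)^{n+3}}.$$
By homogeneity, $\vartheta^j1$ corresponds to $(q\partial_q)^jJ$. Thus $1$ satisfies (5.1), and $h^{\star(n+1)}=16h^{\star2}$. For $j\le n$, the only positive power of $\hbar$ in $(\hbar q\partial_q)^jJ|_{q=1}$ is the term $4\hbar$ for $j=n$. Therefore $\Lambda(1)=H^*_{\rm amb}(X)$.

The ambient cohomology is a subring for the small quantum product [Iri11, §2]. Together with the dimension axiom, this gives $h\star V_A=0$ and $\langle V_A,V_A,V_A\rangle=0$. So
$$\mathcal E_0^A=\mathcal E^{\rm amb}\perp V_A[[\hbar]],\qquad DV_A=0.$$
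Moreover $V_A\star V_A$ is ambient and is killed by $h$. Thus the central factor also satisfies $\mathfrak m^2\subset\mathbb Cp$ and $p\,\mathfrak m=0$, where $p$ is the central component of $E=\rho h$.

**Proposition 5.2.** *The central summand of $\mathcal E^{\rm amb}$ has a basis $e,p$, with $e$ reducing to the identity, such that*
$$De=-\tfrac12e-\hbar^{-1}p,\qquad Dp=\tfrac12p,\qquad(e,e)=(p,p)=0,\qquad(e,p)=-\tfrac\rho4.\tag{5.2}$$
*There is a horizontal isometric embedding $\Phi:\mathcal E^{\rm amb}\to\mathcal E_0^B$ with $\Phi(1)=[\Omega]$.*

*Proof.* The module $\mathcal E^{\rm amb}$ is free on $\omega_0,\dots,\omega_n$, and its connection is determined by (5.1). So a solution of (5.1) in another such module defines a horizontal map from $\mathcal E^{\rm amb}$. This gives $\Phi$.

Let $\mathcal N$ be the rank two module with the connection in (5.2). On $\langle e,p/\hbar\rangle$, the operator $2\vartheta+1$ has square zero. Starting from $\phi_0=e$, we can therefore solve
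$$4(2\vartheta-2d+1)^2\phi_d=(\vartheta-d+1)^{n+1}\phi_{d-1}$$
in this space. Then $\sum\hbar^{\rho d}\phi_d\equiv e\pmod\hbar$ solves (5.1). The resulting surjection $\mathcal E^{\rm amb}\to\mathcal N$ identifies the central summand with $\mathcal N$.

For any flat pairing on $\mathcal N$ with values in $\mathbb C[[\hbar]]$, the flatness equations give $(e,e)=(p,p)=0$ and $(e,p)=(p,e)\in\mathbb C$. A flat pairing on a rank one summand is likewise determined modulo $\hbar$.

The values $\int_Xh^{\star j}=4\delta_{jn}$ for $2\le j\le n$ show that the idempotent on which $h=u\ne0$ has trace $1/(4\rho u)$. Then $\int_Xh=0$ gives $(e,p)=-\rho/4$. These numbers agree with Proposition 3.1 and Lemma 3.2, so $\Phi$ is an isometry. ∎

### 5.2. The broad part

**Proposition 5.3.** *The orthogonal complement $\mathcal E^{\rm br}$ of the image of $\Phi$ is $V_B[[\hbar]]$, where $V_B=\ker D\subset\mathcal E_0^B$.*

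*Proof.* The complement lies in the central block, and reduces to a complement of $p$ in $\mathfrak m$. Since $p\,\mathfrak m=0$, it is preserved by $D$. The image of $\Phi$ contains no nonzero flat element. It remains to find a flat basis of $\mathcal E^{\rm br}$.

*Even $n$.* At a point of type (c) or (d), let $(g,W')$ be $(w_2,w_1w_2^2)$ or $(w_1w_2,w_1^2w_2^2)$ respectively. Define a functional on local top forms by
$$I\Big(g\,W'^{\,j}\prod_{i\ge3}w_i^{2j_i}\,dw\Big)=j!\,(-\hbar)^j\prod_{i\ge3}(\tfrac12)_{j_i}(-\hbar)^{j_i},$$
and by zero on all other monomials. Here $(\cdot)_j$ is the rising factorial. A check on monomials shows that $I$ kills the image of $\hbar d+dW$, and that $I\circ D=\hbar\partial_\hbar\circ I$.

Modulo $\hbar$, the functional $I$ is nonzero on the nilradical. By Proposition 3.3, the $N$ functionals give a horizontal isomorphism $\mathcal E^{\rm br}\to\mathbb C[[\hbar]]^N$.

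*Odd $n$.* Now $\mathcal E^{\rm br}$ is the part of degrees $\pm1$. Near a point of type (a), the cohomology in degree $-1$ is free of rank one, with flat generator $dw_2\cdots dw_n$.

So for $\phi$ of degree $-1$, the reduction of $D\phi$ in $H^0(\omega_C)$ vanishes on the smooth locus of $C$. It is zero because $\omega_C$ is torsion-free. Thus $D$ has zero residue in degree $-1$, and that part has a flat basis. The dual basis in degree $1$ is flat as well. ∎

## 6. The isomorphism of Frobenius manifolds

### 6.1. The opposite space and the central blocks

By Section 5, the subspace
$$\Lambda_B=\Lambda([\Omega])\oplus\ker D\subset\mathcal E_0^B$$
is good, and $[\Omega]$ is a cyclic eigenvector. We define $\mathrm{FM}_B(\overline Z,W)$ by these data. They refer only to the Landau–Ginzburg model.

To compare the central blocks we use another good subspace, namely $\mathbb Ce\oplus V\oplus\mathbb Cp$. Here $V=V_A$ or $V_B$, and on the B-side $e,p$ stand for their images under $\Phi$. Divide both pairings by $-\rho/4$, and take $e$ as cyclic vector.

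Each block becomes a Frobenius manifold with flat coordinates $(t_0,\tau,t)$, $\tau\in V$. Its Euler field is
$$E=t_0\partial_{t_0}+\tfrac12\sum\tau_a\partial_{\tau_a}+\partial_t,$$
and $EF=2F$ modulo quadratic terms. Since $\mathfrak m^3=0$, the cubic term of $F$ in $(\tau,t)$ vanishes. Homogeneity then gives
$$F=\tfrac12t_0^2t+\tfrac12t_0(\tau,\tau)+G,\qquad G=\sum_{d\ge4}\exp(\nu_dt)P_d(\tau),\qquad\nu_d=2-\tfrac d2,\tag{6.1}$$
with $P_d$ homogeneous of degree $d$.

### 6.2. Reconstruction from an arc

Let $F$ be any solution of WDVV of the form (6.1), with $V\neq0$. Write $\operatorname{grad}$ for the gradient in $\tau$. For $x,y\in V\oplus\mathbb Cp$,
$$x\circ y=(x,y)p+\operatorname{grad}G_{xy}+G_{xyt}\,e.\tag{6.2}$$
For $v,w\in V$, put $L_vw=\operatorname{grad}\partial_v\partial_wP_4$. The part of WDVV quadratic in $\tau$ says that this product on $V$ is associative.

Next take the part of degree $d\ge5$ in $(v\circ w,p\circ p)=(v\circ p,w\circ p)$. Since $\nu_4=0$, it reads
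$$\nu_d^2\big(\nu_d(v,w)P_d+\partial_{L_vw}P_d\big)=\text{a quadratic expression in }P_5,\dots,P_{d-1}.\tag{6.3}$$
In particular, induction on $d$ shows that
$$P_4=0\ \Longrightarrow\ G=0.\tag{6.4}$$

**Proposition 6.1.** *Let $V$ be purely even, of odd dimension $N\ge5$. Suppose that along a formal arc through the origin, the eigenvalues of $E\circ$ are $0$, with multiplicity $N$, and two Puiseux series $u_\pm$ with*
$$u_\pm=As^2+\cdots,\qquad(u_+-u_-)^2=Bs^N+\cdots,\qquad AB\ne0.$$
*Then $A$ and $B$ determine $F$ up to an isometry of $V$.*

*Proof. Step 1: decomposition of $P_4$.* Let $H=\frac12L_\tau$ be the Hessian of $P_4$. Its derivatives $\partial_vH=L_v$ commute with $H$. So near a generic $\tau$, the spectral projectors of $H$ are constant. Thus $V=\perp V_i$, and $P_4$ is a sum of quartics on the $V_i$. On $V_i$, the operator $H$ has a single eigenvalue $\lambda_i$. Taking traces shows that $\lambda_i$ is a quadratic form on $V_i$.

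If $G=P_4$, the eigenvalues of $E\circ$ are $t_0$ and $t_0+\lambda_i$. These are power series in $s$, whereas $u_\pm$ are not. Hence there is a least $d\ge5$ with $P_d\ne0$. Put $\nu=\nu_d$. By (6.3), the rational vector field
$$\epsilon=-\nu^{-1}\operatorname{grad}\log P_d$$
satisfies $L_\epsilon=1$. Therefore $\partial_\epsilon\lambda_i=1$, so $\lambda_i\neq0$, and $\epsilon=\frac12H^{-1}\tau$. Comparing poles, every irreducible factor of $P_d$ divides some $\lambda_i$.

*Step 2: each $V_i$ is a line.* Near a generic $\tau$, the nilpotent operator $H-\lambda_i$ on $V_i$ stays in one conjugacy class. Its derivative $L_v-\partial_v\lambda_i$ is thus a commutator with $H$ that commutes with $H$. By Jacobson's lemma it is nilpotent.

So $v\mapsto\partial_v\lambda_i$ is the unique character of the algebra $V_i$. By invariance of the pairing, $g=\operatorname{grad}\lambda_i$ satisfies $L_gv=(g,v)g$. Hence $L_g$ has rank at most one, and its only eigenvalue on $V_i$ is $(g,g)$.

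If $\dim V_i>1$, this forces $(g,g)=0$ identically. The image of the linear map $\tau\mapsto g(\tau)$ is then isotropic. It contains the gradients of the factors of $\lambda_i$, and hence the $V_i$-component of $\epsilon$. This contradicts $(g,\epsilon)=1$.

So $P_4=\sum\kappa_a\tau_a^4/24$ in an orthonormal basis $v_a$, with all $\kappa_a\ne0$. Equation (6.3) gives
$$P_d=Q\prod_a\tau_a^{m_a},\qquad m_a=-\nu/\kappa_a\in\mathbb Z_{>0}.$$
In degree $d'$, the homogeneous equation associated with (6.3) has a nonzero solution only if $d'/\nu_{d'}=-\sum1/\kappa_a=d/\nu$, that is, only if $d'=d$. Hence $Q$ and the $m_a$ determine $F$.

*Step 3: the eigenvalues.* Write $\tau=cs+O(s^2)$ along the arc, and put $\hat v_a=v_a/s$ and $\hat p=p/s^2$. By (6.2), the elements $e,\hat v_a,\hat p$ span an algebra $\mathcal A$ over $\mathbb C[[s]]$. Modulo $s$,
$$\hat v_a\hat v_b=\delta_{ab}(\hat p+\kappa_ac_a\hat v_a),\qquad\hat p\,\hat v_a=\hat p^2=0.$$
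Also $E=t_0e+s^2\hat E$, with $\hat E\equiv\hat p+\frac12\sum c_a\hat v_a$.

Each $a$ with $c_a\ne0$ gives a rank one idempotent $\hat v_a/(\kappa_ac_a)+\hat p/(\kappa_ac_a)^2$ modulo $s$. It lifts to $\mathcal A$ and yields an eigenvalue
$$t_0+\tfrac12\kappa_ac_a^2s^2+\cdots\in\mathbb C[[s]].$$
On the complementary factor $\pi\mathcal A$, all eigenvalues are $t_0+o(s^2)$. They include $u_\pm$, which are not power series. They exclude $0$, since $A\ne0$. Hence $\pi\mathcal A$ has rank two, every $c_a$ is nonzero, and $\frac12\kappa_ac_a^2=-A$.

In the basis $\pi,\pi\hat p$ we have, modulo $s$,
$$\pi\hat v_a\equiv-\frac{\pi\hat p}{\kappa_ac_a},\qquad\pi\hat E\equiv\Big(1+\frac d{2\nu}\Big)\pi\hat p=\frac2\nu\,\pi\hat p.$$
By (6.2),
$$(\pi\hat p)^2=s^{d-4}\big(\nu^3P_d(c)+O(s)\big)\pi+O(s^{d-4})\,\pi\hat p.$$
Taking the discriminant, we get
$$(u_+-u_-)^2=16\,\nu\,P_d(c)\,s^d+\cdots.\tag{6.5}$$
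Thus $d=N$, all $m_a=1$, and $\kappa_a=-\nu$. The equations $c_a^2=2A/\nu$ and $B=16\nu Q\prod c_a$ determine $Q^2$. The isometry $\tau\mapsto-\tau$ changes the sign of $Q$. ∎

### 6.3. Odd dimensions

**Proposition 6.2.** *For odd $n$, both central blocks have $G=0$.*

*Proof.* By (6.4), it suffices to show that $P_4=0$.

*A-side.* The monodromy group acts on the block and fixes $e$ and $p$. It is Zariski dense in $\mathrm{Sp}(V_A)$ [Del74, 5.10]. As in [Hu15], invariant theory gives $P_4=c\,\sigma^2/8$, where $\sigma=(\tau,\tau)$. Then
$$L_vw=c\big((v,w)\tau+(v,\tau)w+(w,\tau)v\big).$$
Associativity gives
$$0=L_{L_\tau\tau}-L_\tau^2=2c^2\sigma\big(\sigma-(\cdot,\tau)\tau\big).$$
The supertrace is $-2(n+2)c^2\sigma^2$. Since $\dim V_A\ge4$, we have $\sigma^2\ne0$, and so $c=0$.

*B-side.* A class $\eta\in H^1(U,\mathbb C)$ acts functorially, by cup product, on the hypercohomology of every complex of sheaves of vector spaces on $U$. Apply this, to each finite order in $\mathcal O_M$, to the subcomplex $e^{\Gamma/\hbar}\mathsf{PV}[[\hbar]]$. We obtain an $\mathcal O_M$-linear endomorphism $\eta$ of the central block, flat along $M$. It commutes with $D-\frac12\deg$, so $[D,\eta]=\frac12\eta$.

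Write $V_B=V^{-1}\oplus V^1$ by degree. At the origin, $\eta V^{-1}$ consists of eigenvectors of $D$ with eigenvalue $\frac12$. By (5.2) it lies in $\mathbb Cp$. Next, in $V^1[[\hbar]]$ we have
$$D(\eta p)=\eta p,\qquad D(\eta e)=-\hbar^{-1}\eta p.$$
The first equation gives $\eta p\in\hbar V^1$. The second then forces $\eta p=0$ and $\eta e\in V^1$.

So $\eta$ preserves the good subspace, and acts by a constant matrix in the flat frame. It commutes with all multiplications, so it is multiplication by the flat field $\eta e$. By Proposition 3.3, these fields fill $V^1$.

Hence $P_4$ depends only on the coordinates dual to $V^{-1}$, which all have the same nonzero degree. But $F$ has degree zero, because the construction respects the $\mathbb Z$-grading. Therefore $P_4=0$. ∎

### 6.4. Even dimensions

Now $n=2k+2$. Both arcs will be governed by the system
$$a^{k+2}(a-b)=s(a+b)^2,\qquad s\,b^{k+3}=(a-b)(a+b)^2,\tag{6.6}$$
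and the function $u=(k+1)a+kb$.

**Lemma 6.3.** *The nonzero solutions of* (6.6) *are reduced and are conjugate over $\mathbb C(s)$. Exactly two of them have $u\to0$ as $s\to0$. Their values $u_\pm$ are as in Proposition 6.1, with*
$$A=\tfrac14(-1)^{n/2},\qquad B=(-1)^{n/2}\,2^{-\rho}.$$

*Proof.* A nonzero solution has $ab(a^2-b^2)\ne0$. With $x=a/b$, the system is equivalent to
$$b=\frac{s^2}{(x-1)^2x^{k+2}},\qquad(x+1)^2(x-1)^\rho x^{k(k+2)}=s^\rho.$$
The last equation is irreducible, because $\rho$ is odd and the left side has a root of multiplicity two. This gives the first assertion.

We also have $b^\rho=(1+x)^4/x^{k+2}$. So $u$ has a nonzero limit if $x\to1$, and $u\to\infty$ if $x\to0$. The two remaining roots satisfy
$$(x+1)^2\sim(-1)^{k+1}(s/2)^\rho,\qquad u=As^2\big(1+2(x+1)+\cdots\big).$$
This gives $A$ and $B$. ∎

**Proposition 6.4.** *The central block of $\mathcal E^B$ has an arc with eigenvalues $u_+$, $u_-$ and $0$, the last with multiplicity $N$.*

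*Proof.* The function $f=z_0\alpha_1\cdots\alpha_{k+2}$ is regular on $Z$. It plays the role of the broad function in [Hu22]. On the torus,
$$f=\frac{(1+x_1)(1+x_2)}{y_2y_4\cdots y_{2k}},\qquad f^2=x_1x_2\,\frac{y_1y_3\cdots y_\rho}{y_2y_4\cdots y_{2k}}.$$

Take $U$ relatively compact in $Z$. For small $s$, the critical locus of $W_s=W+sf$ in $U$ is proper over the $s$-disc. By Grauert's theorem and Proposition 3.3, the Koszul hypercohomologies form a vector bundle of rank $N+2$. The eigenvalues of $W_s$ on its fibers are the critical values, and a nondegenerate point contributes rank one. We now find these values.

Suppose $a_1=0$ at a critical point; the case $a_2=0$ is symmetric. The liftable fields
$$y_j\partial_{y_j}+\frac{x_1+1}{x_1-1}\,x_1\partial_{x_1}$$
give $y_j=(-1)^jsf/2$ for all $j$. Some $y_j$ vanishes, because $a_1a_2=\delta z_0z_1\cdots z_k$. Hence $f$ and all $y_j$ vanish, and the critical value is $0$.

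Where $a_1a_2\ne0$, apply Lagrange multipliers to $y_1\cdots y_\rho=\varphi_1\varphi_2$, using the formula for $f^2$. We get
$$y_{\rm odd}=b,\qquad y_{\rm even}=a,\qquad sf=a-b,\qquad x_1=x_2=b/a.$$
The formula for $f$ and the constraint then become equivalent to (6.6), and $W_s=u$.

For the two solutions with $x\to-1$, all $r_i$ and $z_i$ tend to $0$. So these points approach $C$ and lie in $U$. They are nondegenerate by Lemma 6.3. The other solutions do not lie in $U$, since their values do not tend to $0$. ∎

Let $\Pi\cong\mathbb P^{k+1}$ be a linear subspace of $X$, and let $\widetilde X=\mathrm{Bl}_\Pi X$, with exceptional class $\mathsf e$. Put $a=h$ and $b=h-\mathsf e$. Then $\widetilde X$ is cut out by two divisors of the ample class $a+b$ in the toric variety $\mathrm{Bl}_\Pi\mathbb P^{n+2}$. The toric divisors have classes $a$ ($k+2$ times), $b$ ($k+3$ times) and $a-b$. Thus $c_1(\widetilde X)=(k+1)a+kb$. Let $q_1,q_2$ be the Novikov variables dual to $a,b$.

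**Lemma 6.5.** *At $q_1=s$, $q_2=s^{-1}$, every nonzero joint eigenvalue of $(a\star,b\star)$ on $H^*(\widetilde X)$ solves* (6.6) *and has multiplicity one.*

*Proof.* We have $\deg q_1=k+1$ and $\deg q_2=k$. So Givental's mirror map is trivial for $k\geq2$. It is also trivial for $k=1$, since the coefficient of $q_2$ in the $I$-function is then $(a-b)(a+b+\hbar)^2/(b+\hbar)^4=O(\hbar^{-2})$.

By [Giv98], the relations (6.6) therefore hold in small quantum cohomology. The ambient subring is generated by $a,b$. On it, each nonzero solution occurs at most once, by Lemma 6.3.

The orthogonal complement lies in the middle degree. On it, $a\star$ preserves degree, so can only receive contributions from curves of anticanonical degree one. These exist only for $k=1$, and have $a$-degree zero. So $a\star=0$ there by the divisor axiom, and $b\star$ is nilpotent by (6.6). ∎

**Proposition 6.6.** *The central block of $\mathcal E^A$ has an arc with the same eigenvalues as in Proposition 6.4. The primitive part of its velocity at the origin is that of $[\Pi]$.*

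*Proof.* We use Iritani's theorem [Iri23, Theorem 5.18] at the origin of $H^*(\widetilde X)$. Put $q_1=qs$ and $q_2=s^{-1}$, with $\deg q=\rho$ and $\deg s=-k$. The theorem gives a class $\gamma\in H^*(X)((s))[[q]]$, homogeneous of complex degree one, with
$$\gamma|_{q=0}=s[\Pi]+O(s^2).$$
After adjoining a root of $s$, the ring $(H^*(X),\star_\gamma)$ is a direct factor of the small quantum cohomology of $\widetilde X$, and $c_1(\widetilde X)$ projects to $E$.

A term $q^ds^j\phi$ of $\gamma$ has $\deg\phi=1+kj-\rho d\geq0$. So we may set $q=1$, and we obtain an arc $\gamma=s[\Pi]+O(s^2)$.

Along this arc $E\star$ has nonzero eigenvalues. Hence some nonzero solution of (6.6) occurs in Lemma 6.5, and by conjugacy all do. Of these, $\rho+k(k+2)$ have values not tending to $0$.

Since $\dim H^*(\widetilde X)=2n+4+k(k+2)$, exactly $N+2$ eigenvalues of $c_1(\widetilde X)\star$ tend to $0$. They are $u_\pm$ and $N$ zeros. These must be the $N+2$ eigenvalues on the central block. ∎

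### 6.5. The mirror theorem

**Theorem 6.7.** *For every $n\ge3$ there is an isomorphism of variations $\mathcal E^A\cong\mathcal E^B$ which at the origin sends $1$ to $[\Omega]$ and $H^*(X)$ to $\Lambda_B$. Consequently*
$$\mathrm{FM}_A(X)\cong\mathrm{FM}_B(\overline Z,W).$$

*Proof.* By Section 3, $V_A$ and $V_B$ have the same dimension and parity. Some isometry $V_A\to V_B$ identifies the potentials (6.1). For odd $n$ this follows from Proposition 6.2, and for even $n$ from Propositions 6.1, 6.4 and 6.6.

We obtain an isomorphism of central blocks that agrees with $\Phi$ on $e$ and $p$. On the blocks of rank one, $\Phi$ extends as well. By Lemma 4.1, the product of these maps is an isomorphism $\mathcal E^A\cong\mathcal E^B$.

At the origin it sends $1$ to $[\Omega]$, $\Lambda(1)$ to $\Lambda([\Omega])$, and $V_A$ to $V_B$. So it matches all the data of Barannikov's construction. ∎

For even $n$, it follows from [Hu21] that $\mathrm{FM}_B(\overline Z,W)$ is convergent and generically semisimple.

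In this case the monodromy group of $X$ is the Weyl group of type $D_N$. Let $\varepsilon_1,\dots,\varepsilon_N$ be the standard basis of $V_A$ used in [Hu21]; it is also recalled in [Gub25]. In this basis the primitive part of $[\Pi]$ is $\frac12\sum\varepsilon_a$.

**Corollary 6.8** ([Hu21, Conjecture 1.5]). *For even $n\geq4$,*
$$\langle\varepsilon_1,\dots,\varepsilon_N\rangle_{0,N,n/2}=\frac{(-1)^{n/2}}2.$$

*Proof.* Call this number $\Theta$, and let $\varpi$ be the product of the coordinates dual to the $\varepsilon_a$. Every monodromy invariant that is odd in $\tau$ is divisible by $\varpi$.

The change from the flat coordinates of $\mathrm{FM}_A(X)$ to those of its blocks is equivariant under even sign changes. So it commutes with $\tau\mapsto-\tau$ up to terms of order at least $N-1$. The anti-invariant part of the multiplication tensor starts in order $N-3$, and therefore has the same leading term in both coordinate systems.

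Restoring the scale of the pairing gives $\Theta\varpi=-\frac\rho4P_N$. Now use (6.5), with $\nu=-\rho/2$ and $\varpi(c)=2^{-N}$. It gives $B=2^{5-N}\Theta$. By Lemma 6.3, $B=(-1)^{n/2}2^{4-N}$. ∎
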